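\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newcommand{\GL}{Gy\H{o}ri--Lov\'asz}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ess}{Ess}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pay}{pay}

\title{From Cubic to Near-Linear:\\ Faster Algorithms for the \GL{} Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic near-linear-time algorithm for the \GL{} theorem for every fixed number of parts. The theorem says that a $k$-connected graph splits into $k$ connected parts with any given roots and sizes. Hajiaghayi, JafariRaviz, Kaviani, and Mohammadkhani (2026) recently found the first polynomial-time algorithm. Their bound of $O(nkm^{2+o(1)})$ is cubic even for sparse graphs and constant $k$, and near-linear algorithms were known only for $k\le 3$.

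We compute the partition in time $O(m)+f(k)\,n\log^5 n$, where $f(k)=2^{2^{O(k)}}$. The same bound holds with arbitrary vertex weights. For Lov\'asz's directed version we obtain time $k^{O(1)}nm^{1+o(1)}$, and we improve the previous bound by a polynomial factor for every value of $k$. The main idea is to plan long sequences of contractions in advance, using a flow of nearly maximum entropy.
\end{abstract}

\section{Introduction}

Few partition theorems are as easy to state as that of Gy\H{o}ri and Lov\'asz. In a $k$-connected graph on $n$ vertices, one may name $k$ roots and $k$ positive sizes that sum to $n$, and there is a partition into connected parts with these roots and sizes. The statement was conjectured by Frank. Gy\H{o}ri~\cite{Gyo76} proved it by an exchange argument, and Lov\'asz~\cite{Lov77} proved a directed version by topological means. Chen et al.~\cite{CKL07} extended it to vertex weights in their study of confluent flows. Chandran, Cheung, and Issac~\cite{CCI18} gave an exponential-time local search and an application to spanning tree congestion.

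For decades, efficient algorithms covered only special cases. Linear time was achieved for $k=2$ by Suzuki, Takahashi, and Nishizeki~\cite{STN90} and for $k=3$ by Schmidt~\cite{Sch16}. Hoyer~\cite{Hoy19} obtained polynomial time for $k=4$, and Casel et al.~\cite{CFI23} obtained quadratic time on chordal graphs.

The general problem was solved by Hajiaghayi, JafariRaviz, Kaviani, and Mohammadkhani~\cite{HJKM26}. They contract vertices into the roots while maintaining an invariant called the Flow-Essential Assignment Condition. On a graph with $m$ edges, their fastest algorithm takes time $O(nkm^{2+o(1)})$, plus a term depending on the weights \cite[Proposition~5.9]{HJKM26}. Even after a $k$-connected graph is sparsified, this is $k^3n^{3+o(1)}$. They reach near-linear time on acyclic digraphs. We know of no faster algorithm for the general problem, and of no near-linear algorithm for $k$-connected graphs with any $k\ge4$.

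In this paper, we show that the classical theorem has a near-linear-time algorithm for every fixed $k$. We keep the invariant of~\cite{HJKM26}, but change how contractions are chosen and how the invariant is tested.

\subsection{Our Results}

As in~\cite{HJKM26}, the roots are called \emph{terminals} and form a set $T$ of size $k$. A graph is \emph{$k$-$T$-connected} if every non-terminal $v$ has paths to all $k$ terminals that share only $v$. A $k$-connected graph has this property for every $T$. Throughout, $O_k(\cdot)$ hides a factor $2^{2^{O(k)}}$. All our algorithms are deterministic.

\begin{theorem}\label{thm:main}
Let $G=(V,E)$ be an undirected $k$-$T$-connected graph, and let $(c_t)_{t\in T}$ be nonnegative integers with sum $|V\setminus T|$. In time $O(m)+O_k(n\log^5 n)$ one can partition $V$ into sets $(V_t)_{t\in T}$ such that $t\in V_t$, $|V_t|=c_t+1$, and every vertex of $V_t$ reaches $t$ in $G[V_t]$.
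\end{theorem}

\paragraph{Contracting along a matching.}
Suppose that each terminal nominates its own neighbor. We show that one of the $k$ nominees can be contracted into its terminal without breaking the invariant (Lemma~\ref{lem:match}). This strengthens the edge-removal step of~\cite{HJKM26} and uses their cycle shift. As a result, we may fix $k$ disjoint trees in advance, one at each terminal, and contract inside them until one is used up. We call such a run of contractions a \emph{phase}.

\paragraph{Bounding the number of phases.}
We route $k$ units of flow to the terminals with vertex congestion close to one, and spread the supply so that its entropy is nearly maximum. We round this flow to disjoint trees that each hold $\Omega(1/k)$ of supply. Using up any one tree then lowers the best attainable entropy by $\Omega(1/k)$, which leads to $O(k^3\log n)$ phases in all. The rounding adapts the cycle-breaking idea of Chen et al.~\cite{CKL07}. Entropy has been used in a similar spirit to limit recomputation in decremental matching~\cite{JJST22}.

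\paragraph{Testing the invariant.}
Within a phase, the next $s$ edge updates come from a known set of $ks$ candidates. We compress the rest of the graph to size $O_k(s)$, for every power of two $s$. This scheme comes from offline dynamic algorithms~\cite{Epp94,PSS19,CDK21}. Small graphs that preserve bounded vertex cuts among given vertices were constructed by Saranurak and Yingchareonthawornchai~\cite{SY22}. We need more, because the invariant depends on the cuts of \emph{all} vertices, including those compressed away. Using Korhonen's lean tree decompositions~\cite{Kor25}, we show that all vertices fall into $O_k(s)$ classes whose members behave alike.

\paragraph{The weighted version.}
The number of phases does not depend on weights or capacities. We therefore get the weighted guarantee of \cite[Theorem~3]{HJKM26} in the same time, counting an arithmetic operation on weights as one step.

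\begin{theorem}\label{thm:weighted}
Let $G$ be an undirected $k$-$T$-connected graph with positive integer weights $w$ on $V\setminus T$ and nonnegative integer capacities $c$ on $T$, where $w(V\setminus T)\le c(T)$. In time $O(m)+O_k(n\log^5 n)$ one can partition $V$ into connected sets $V_t\ni t$ with $w(V_t\setminus T)\le c_t+w_{\max}-1$.
\end{theorem}

\paragraph{Directed graphs.}
Only the compression needs an undirected graph. The other two ideas speed up the main theorem of~\cite{HJKM26} in its full generality.

\begin{theorem}\label{thm:directed}
If $G$ is a directed $k$-$T$-connected graph, then a partition as in Theorem~\ref{thm:main} can be found in time
\[
\min\bigl\{\,k^{O(1)}nm^{1+o(1)},\ O(k(n-k)^2m)\,\bigr\}.
\]
\end{theorem}

Compared with $nkm^2$, the first bound saves a factor $m^{1-o(1)}/k^{O(1)}$. The second saves a factor $k$, since $m\ge k(n-k)$. Together they save a factor $m^{\Omega(1)}$ for every $k$. We do not obtain near-linear time for directed graphs, nor near-linear time with a polynomial dependence on $k$.

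\section{Preliminaries}

Graphs are directed unless we say otherwise, and terminals have no outgoing edges. An undirected graph is viewed as a digraph by orienting each edge both ways and discarding the edges that leave terminals. The symbols $n$ and $m$ always refer to the input graph, while $k$ is the current number of terminals. An \emph{instance} $(G,T,c,w)$ has integer capacities $c$ on $T$ and positive integer weights $w$ on $V\setminus T$. It is \emph{exact} if all weights are one and $c(T)=|V\setminus T|$.

If $(p,t)$ is an edge and $t\in T$, then \emph{contracting $p$ into $t$} redirects the edges entering $p$ to $t$, deletes $p$, and lowers $c_t$ by $w_p$. Undirected graphs stay undirected, and exact instances stay exact. A \emph{terminal matching} consists of distinct non-terminals $(p_t)_{t\in T}$ with $(p_t,t)\in E$.

A \emph{fan} from a non-terminal $v$ is a family of paths from $v$ to distinct terminals that share only $v$. A \emph{cut} for $v$ is a partition $(L,S,R)$ of $V$ with $v\in R$, $R\cap T=\emptyset$, and no edge from $R$ to $L$. Its order is $|S|$. The next definition is from~\cite{HJKM26}, where feasibility is called the Flow-Essential Split-Assignment Condition. On exact instances it is their Flow-Essential Assignment Condition.

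\begin{definition}[Essential terminals and feasibility]
A terminal is \emph{essential} for $v$ if every maximum fan from $v$ has a path ending at it. These terminals form the set $\Ess(v)$. A \emph{witness} is a function $\psi:(V\setminus T)\times T\to\mathbb Z_{\ge0}$ with $\sum_t\psi(v,t)=w_v$ and $\sum_v\psi(v,t)\le c_t$ that vanishes whenever $t\notin\Ess(v)$. An instance with a witness is \emph{feasible}.
\end{definition}

In a $k$-$T$-connected graph all terminals are essential for all non-terminals, so the inputs of our theorems are feasible. In a feasible instance every vertex reaches $T$, and hence $n\le m+k$. By Hall's theorem, feasibility is equivalent to
\begin{equation}\label{eq:hall}
w(\{v\notin T:\Ess(v)\subseteq X\})\le c(X)\qquad\text{for all }X\subseteq T.
\end{equation}

\begin{lemma}[{\cite[Lemmas 2.9, 3.1, 4.8, 5.1 and Proposition 3.2]{HJKM26}}]\label{lem:known}\leavevmode
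\begin{enumerate}
\item[(a)] We have $t\in\Ess(v)$ if and only if $t\in S$ for some minimum cut $(L,S,R)$ for $v$. Given a maximum fan from $v$, the set $\Ess(v)$ can be found in linear time.
\item[(b)] Deleting a terminal of capacity zero preserves feasibility.
\item[(c)] A feasible exact instance with positive capacities has a terminal matching.
\end{enumerate}
\end{lemma}

It is often convenient to leave contracted vertices in the graph.

\begin{lemma}\label{lem:forced}
Let $Q$ be a set of non-terminals of out-degree one. Suppose that the walk from each $q\in Q$ stays in $Q$ until it reaches a terminal $\tau(q)$. Then the instance is feasible if and only if it is feasible after every $q\in Q$ is contracted into $\tau(q)$.
\end{lemma}
\begin{proof}
We have $\Ess(q)=\{\tau(q)\}$, so a witness must send all of $w_q$ to $\tau(q)$. A path of a fan that visits $q$ ends at $\tau(q)$, and at most one path of the fan ends there. Hence the fans from a vertex outside $Q$ have the same sets of endpoints before and after the contractions.
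\end{proof}

\section{Contracting Along a Matching}

The algorithm of~\cite{HJKM26} prepares a contraction by deleting edges, possibly at several vertices. We show that no preparation is needed.

\begin{lemma}\label{lem:match}
Let a feasible instance have a terminal matching $(p_t)_{t\in T}$. Then for some $t$, contracting $p_t$ into $t$ gives a feasible instance.
\end{lemma}

Let $G_t$ be $G$ without the edges leaving $p_t$ other than $(p_t,t)$. Say that $t$ \emph{evicts} a terminal $s$ at $v$ if $s$ is essential for $v$ in $G$ but not in $G_t$.

\begin{lemma}\label{lem:rank}
For every non-terminal $v$ there is a function $r_v:T\to\mathbb Z$ such that, whenever $t$ evicts $s$ at $v$, the terminal $t$ is essential for $v$ in $G$ and $r_v(t)>r_v(s)$.
\end{lemma}

Given these ranks, Lemma~\ref{lem:match} follows from the cycle shift of~\cite{HJKM26}.

\begin{proof}[Proof of Lemma~\ref{lem:match}]
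Choose a witness $\psi$ that maximizes $\sum_{v,t}\psi(v,t)r_v(t)$. If $\psi$ is a witness in some $G_t$, then Lemma~\ref{lem:forced} finishes the proof. Otherwise each $t$ evicts a terminal $\sigma(t)$ at a vertex $v_t$ with $\psi(v_t,\sigma(t))>0$. The map $\sigma$ has a cycle. For each $t$ on it, move one unit of $v_t$ from $\sigma(t)$ to $t$. The decreased entries are distinct, and every terminal receives the same total as before. By Lemma~\ref{lem:rank}, the result is a witness with a larger sum, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Let $\Gamma(L)$ consist of $L$ and all vertices with an edge into $L$. A set $L$ is the left side of a cut for $v$ exactly when $v\notin\Gamma(L)$. The least order of such a cut is
\[
g(L)=|\Gamma(L)|-|L|+|T\setminus L|.
\]
By Lemma~\ref{lem:known}(a), a terminal is essential exactly when some minimizer of $g$ omits it. Left sides are closed under union and intersection, and
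\[
g(L)+g(L')-g(L\cup L')-g(L\cap L')=|\Gamma(L)\cap\Gamma(L')|-|\Gamma(L\cap L')|\ge0.
\]
Thus, if $L$ and $L'$ are minimizers, then so is $L\cap L'$, and
\begin{equation}\label{eq:meet}
\Gamma(L\cap L')=\Gamma(L)\cap\Gamma(L').
\end{equation}

Suppose $v\ne p_t$. Passing to $G_t$ does not change the family of left sides. It lowers $g(L)$ by one if $p_t\in\Gamma(L)\setminus L$ and $t\notin L$, and otherwise leaves $g(L)$ unchanged. Let $\mathcal M_t$ be the set of minimizers in $G$ whose value is lowered. If $\mathcal M_t$ is empty, all minimizers remain minimizers, and $t$ evicts nothing. Otherwise $\mathcal M_t$ is the set of minimizers in $G_t$, so it has a smallest member $L_t$. In this case $t$ is essential in $G$, and every terminal evicted by $t$ lies in $L_t$.

Set $r_v(t)=n$ if $v=p_t$, set $r_v(t)=|L_t|$ if $L_t$ is defined, and set $r_v(t)=0$ otherwise. Let $t$ evict $s$. If $v=p_t$, then the edge $(v,t)$ makes $t$ essential in both $G$ and $G_t$. Hence $s\neq t$ and $r_v(s)<n=r_v(t)$.

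If $v\ne p_t$, then $s\in L_t$. Hence $p_s\in\Gamma(L_t)$, and in particular $v\ne p_s$. If $L_s$ is undefined, then $r_v(s)=0<|L_t|$. Otherwise \eqref{eq:meet} gives $p_s\in\Gamma(L_s\cap L_t)$. The minimizer $L_s\cap L_t$ contains neither $p_s$ nor $s$, so it belongs to $\mathcal M_s$. Therefore $L_s\subseteq L_t\setminus\{s\}$, and $r_v(s)<r_v(t)$.
\end{proof}

\section{The Near-Linear-Time Algorithm}

This section proves Theorem~\ref{thm:main}. We present the algorithm, derive the theorem from two lemmas, and then prove the lemmas.

\subsection{\textsc{FastPartition} Algorithm}

\begin{definition}[Schedule]
A \emph{schedule} is a family $(P_t)_{t\in T}$ of nonempty disjoint lists of non-terminals such that each vertex of $P_t$ has an edge to $t$ or to an earlier vertex of $P_t$.
\end{definition}

After a proper prefix of each list is contracted into its terminal, the next vertices of the lists form a terminal matching. Algorithm~\ref{alg:main} uses this to apply Lemma~\ref{lem:match} repeatedly.

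\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{FastPartition}$(G,T,c,w)$}\label{alg:main}
\KwIn{A feasible exact instance}
\While{a non-terminal remains}{
  Delete every terminal of capacity zero\;
  Compute a schedule $(P_t)_{t\in T}$ by Lemma~\ref{lem:schedule}\tcp*{a phase begins}
  \While{every list has an uncontracted vertex}{
    For each $t$, let $p_t$ be the first uncontracted vertex of $P_t$\;
    Find $t$ such that contracting $p_t$ into $t$ preserves feasibility\;
    Contract $p_t$ into $t$\;
  }
}
\Return for each original terminal $t$, the set $V_t$ of $t$ and all vertices contracted into it\;
\end{algorithm}

\subsection{Correctness and Running Time}

The first lemma bounds the number of phases. It applies to directed graphs.

\begin{lemma}[Schedules that make progress]\label{lem:schedule}
There is a potential $\Psi(G)\in[0,k\ln n]$, defined for feasible instances with a terminal matching, with the following property. In time $k^{O(1)}m\log^4n$ one can compute a schedule such that
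\[
\Psi(G')\le\Psi(G)-\frac1{12k}
\]
whenever $\Psi(G')$ is defined and $G'$ arises by contracting a prefix of every list and the whole of one list.
\end{lemma}

The second lemma implements the inner loop. A \emph{tester} for an instance and a schedule holds its own copy of the instance, which need not stay feasible. The operation $\textsc{Advance}(t)$ contracts the next vertex of $P_t$ into $t$. The operation $\textsc{Test}$ reports whether the copy is feasible.

\begin{lemma}[Fast tester]\label{lem:tester}
For undirected graphs there is a tester that takes $O_k(m\log^3n)$ total time, plus $O_k(1)$ time per \textsc{Test}.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add a vertex adjacent to all terminals. The linear-time algorithm of Nagamochi and Ibaraki~\cite{NI92} finds a subgraph with $O(kn)$ edges that preserves all pairwise vertex connectivities up to $k$. Removing the added vertex leaves a $k$-$T$-connected spanning subgraph of $G$. So we may assume $m=O(kn)$.

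Run \textsc{FastPartition}. By Lemmas~\ref{lem:known} and~\ref{lem:match}, every step can be carried out, and the instance stays feasible and exact. At the end the remaining capacities are nonnegative and sum to zero, so $|V_t|=c_t+1$ for the original capacities. Each vertex contracted into $t$ has an edge to $t$ or to a vertex contracted into $t$ earlier. It therefore reaches $t$ inside $V_t$.

By Lemma~\ref{lem:schedule}, there are $O(k^2\log n)$ phases between two deletions of terminals, and hence $O(k^3\log n)$ in all. In each phase we run $k$ testers. The tester for $t$ is kept one vertex ahead on $P_t$ and follows the algorithm on the other lists. Contractions on different lists commute, so its \textsc{Test} tells us whether $p_t$ may be contracted. A phase takes $O_k(m\log^4n)$ time, which gives the stated bound.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:schedule}}

A \emph{$k$-flow} is a function $f:E\to\mathbb R_{\ge0}$ such that the net outflow $x_v$ of each non-terminal is nonnegative and $\sum_vx_v=k$. We call $x_v$ the \emph{supply} of $v$. The \emph{load} $\ell_u$ is the total outflow of $u$ if $u\notin T$, and its total inflow if $u\in T$. The terminal loads sum to $k$, so the \emph{congestion} $\max_u\ell_u$ is at least one. Put
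\[
\eps=\frac1{4k},\qquad \Lambda=\frac{k\ln n+1}{\eps},\qquad H(x)=\sum_{v\notin T}x_v\ln\frac1{x_v},
\]
and define
\[
\val(f)=H(x)-\Lambda\bigl(\max_u\ell_u-1\bigr),\qquad \Psi(G)=\sup_f\val(f).
\]
We have $\Psi(G)\le k\ln n$ because $H(x)\le k\ln n$. A terminal matching gives a $k$-flow of value zero, so $\Psi(G)\ge0$.

\begin{lemma}\label{lem:flow}
A $k$-flow $f$ with $\val(f)\ge\Psi(G)-\eps/3$ can be found in time $k^{O(1)}m\log^4n$.
\end{lemma}

\begin{lemma}\label{lem:round}
Given a $k$-flow with supplies $x$ and congestion at most $1+\eps$, one can find in time $k^{O(1)}m\log n$ a schedule with $x(P_t)\ge\eps$ for every $t$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:schedule}]
Take $f$ from Lemma~\ref{lem:flow}. Since $\val(f)\ge-1$, the choice of $\Lambda$ bounds its congestion by $1+\eps$. Take the schedule from Lemma~\ref{lem:round}, and let $P_t$ be a list that is wholly contracted in $G'$.

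Let $f'$ be any $k$-flow in $G'$. Lift it to $G$ by routing the flow that enters each terminal through the vertices contracted into that terminal, always toward earlier vertices of the list. A contracted vertex gets no supply, and its load is at most that of its terminal. Hence the value of $f'$ does not change.

Now consider $(f+f')/2$. Congestion is convex, and $h(z)=z\ln(1/z)$ is concave. On $P_t$, where $f'$ has no supply, we also have $h(z/2)=h(z)/2+(z/2)\ln2$. Thus
\[
\Psi(G)\ge\val\Bigl(\frac{f+f'}2\Bigr)\ge\frac{\val(f)+\val(f')+\eps\ln2}{2}.
\]
It follows that $\val(f')\le\Psi(G)+\eps/3-\eps\ln2\le\Psi(G)-\eps/3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
For a probability distribution $y$ on $V$, let
\[
\pay(f,y)=H(x)-\Lambda(\langle y,\ell\rangle-1)\ \ge\ \val(f).
\]
For fixed $y$, this is easy to maximize. Give each vertex $u$ length $\Lambda y_u$, and let $\delta(v)$ be the distance from $v$ to $T$, counting both ends of a path. It is optimal to route all supply along a shortest-path forest and to maximize $H(x)-\sum_vx_v\delta(v)$. The maximum has $x_v$ proportional to $e^{-\delta(v)}$. So one run of Dijkstra's algorithm gives a $k$-flow with loads in $[0,k]$ and $\pay(f,y)\ge\Psi(G)$.

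Play $I$ rounds. In round $i$, choose $y^i$ by the exponential-weights rule from the earlier load vectors, and let $f^i$ be the response above. The regret bound for this rule~\cite{FS97} states that
\[
\max_u\frac1I\sum_i\ell^i_u\le\frac1I\sum_i\langle y^i,\ell^i\rangle+\rho,\qquad \rho=O\bigl(k\sqrt{\ln n/I}\bigr).
\]
By concavity of $H$, the average flow has value at least $\frac1I\sum_i\pay(f^i,y^i)-\Lambda\rho\ge\Psi(G)-\Lambda\rho$. Some $I=O(k^8\log^3n)$ gives $\Lambda\rho\le\eps/6$.

In each response it suffices to compute $y^i$ and the supplies to inverse-polynomial accuracy, keeping the total supply equal to $k$. This loses at most another $\eps/6$ in payoff and keeps all numbers to $O(\log n)$ bits.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Cancel all flow cycles, in time $O(m\log n)$~\cite{ST83}. We work in a scratch copy of the graph that contains only the edges with positive flow. The lists start empty. When a vertex is appended to $P_t$, we contract it into $t$ in this copy and add up the flow on parallel edges. The copy stays acyclic.

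Call $t$ \emph{active} while $x(P_t)<\eps$. Its \emph{balance} $b_t$ is $x(P_t)$ plus its current inflow. We maintain two invariants:
\begin{enumerate}
\item[(i)] each remaining non-terminal has its original supply and has outflow at most $1+\eps$;
\item[(ii)] the deficit $\Delta=\sum_{t\text{ active}}\max(0,1-b_t)$ is at most $1/2$.
\end{enumerate}
Initially the balances sum to $k$ and are at most $1+\eps$, so $\Delta\le k\eps=1/4$.

A nonempty set $X$ of active terminals has inflow greater than $|X|-1/2-k\eps=|X|-3/4$. By (i), any $|X|-1$ vertices have total outflow at most $|X|-3/4$. Hall's theorem therefore matches the active terminals to distinct in-neighbors $p_t$. A \emph{round} fixes such a matching and repeats the following \emph{push} as long as every $p_t$ has a second outgoing edge.

Take an active terminal $t$ of least balance. Follow non-matching edges from $p_t$ until a terminal is reached. This is possible because the copy is acyclic, non-terminals with inflow have outflow, and every matched vertex has a non-matching edge. Let $\alpha$ be the minimum of $\eps$ and the flows on this path. Subtract $\alpha$ along the path and add $\alpha$ to $(p_t,t)$.

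A push preserves (i), and it transfers $\alpha$ of balance from the end of the path to $t$. If $b_t\le1-\eps$ beforehand, then $\Delta$ does not grow. Otherwise all active balances exceeded $1-\eps$, and afterwards $\Delta\le k\eps+\eps\le1/2$. So (ii) is preserved.

Once some $p_t$ has only its matching edge, we append it to $P_t$ and end the round. Its outflow equals its inflow plus its supply, so no balance changes. After at most $n$ rounds no terminal is active, and the lists form the required schedule.

It remains to bound the time. A push with $\alpha<\eps$ removes an edge, and the number of edges never grows. There are thus at most $m$ such pushes. Within a round, the flow on a matching edge never falls and stays at most $1+\eps$. Hence each round has $O(k^2)$ pushes with $\alpha=\eps$.

Let each vertex point along one of its non-matching outgoing edges, if it has one, and store this forest in dynamic trees~\cite{ST83}. A push takes $O(\log n)$ amortized time, as does replacing or redirecting an edge. Each edge is redirected at most once, and a new matching changes $O(k)$ pointers. To find the matching, it suffices to inspect $k$ in-neighbors of each terminal, since this truncation preserves Hall's condition. The total time is $k^{O(1)}m\log n$.
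\end{proof}

\subsection{Proof of Lemma~\ref{lem:tester}}

In the rest of this section, graphs are undirected and may have loops, parallel edges, and vertices of weight zero. We write $|J|$ for the number of vertices plus edges of a graph $J$. We write $N(D)$ and $N[D]$ for the open and closed neighborhoods of a set $D$.

\begin{definition}[Census and equivalence]
The \emph{census} of a weighted graph lists, for each $X\subseteq T$, the total weight of the non-terminals with $\Ess(v)=X$. Let $T\subseteq W$. Two weighted graphs $J$ and $J'$ containing $W$ are \emph{$W$-equivalent} if $J+F$ and $J'+F$ have the same census for every set $F$ of edges with both ends in $W$.
\end{definition}

By \eqref{eq:hall}, the census and the capacities determine feasibility. The tester rests on the following lemma.

\begin{lemma}[Compression]\label{lem:compress}
Given a weighted graph $J$ and $T\subseteq W\subseteq V(J)$, one can compute a $W$-equivalent weighted graph of size $O_k(|W|)$ in time $O_k(|J|\log^2|J|)$.
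\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tester}]
Let $\widehat G$ start as $G$ with a loop added at each listed vertex. To advance over $p\in P_t$, reattach to $t$ every edge end at $p$ except one end of the loop. Call each reattachment a \emph{move}. After an advance, $\widehat G$ is the contracted graph together with the contracted vertices, each hanging from its terminal by one edge. By Lemma~\ref{lem:forced}, it suffices to test $\widehat G$ with the initial capacities.

Each list has a sequence of moves that is known in advance. Only the interleaving of the $k$ sequences is unknown. There are at most $2m+n$ moves. Let $2^h$ be the least power of two above this number.

We keep levels $j=h,\dots,0$. Level $j$ is rebuilt whenever the number of moves made is a multiple of $2^j$, with higher levels rebuilt first. At that time, let $F_j$ be the set of edges involved in the next $2^j$ moves of any of the sequences. Let $W_j$ consist of $T$ and the original ends of these edges, so $|W_j|=O(k2^j)$. Until the next rebuild, $\widehat G-F_j$ does not change, and the edges of $F_j$ keep their ends in $W_j$. Level $j$ stores a graph $J_j$ of size $O_k(2^j)$ that is $W_j$-equivalent to $\widehat G-F_j$.

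We take $J_h=\widehat G-F_h$. When level $j<h$ is rebuilt, level $j+1$ is at most $2^j$ moves old. Hence $F_j\subseteq F_{j+1}$ and $W_j\subseteq W_{j+1}$. With all edges in their current positions, $J_{j+1}+(F_{j+1}\setminus F_j)$ is $W_j$-equivalent to $\widehat G-F_j$. We obtain $J_j$ by applying Lemma~\ref{lem:compress} to it.

Level $j$ is rebuilt at most $2^{h-j}$ times, at cost $O_k(2^j\log^2n)$ each. The total is $O_k(m\log^3n)$. A \textsc{Test} computes the census of $J_0+F_0$, which has size $O_k(1)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:compress}}

A \emph{separation} of $J$ is a partition $(L,S,R)$ of $V(J)$ into possibly empty sets, with no edge between $L$ and $R$. Its order is $|S|$, and its \emph{trace} on $W$ is $(L\cap W,S\cap W,R\cap W)$. The \emph{profile} of $J$ on $W$ assigns to each possible trace the least order of a separation with that trace, or $\infty$ if there is none of order at most $k$. Note that the trace on $W$ determines whether a separation survives the addition of given edges inside $W$.

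The proof has three ingredients. The first divides the graph into pieces of two simple kinds.

\begin{lemma}[Cells]\label{lem:cells}
Given $J$ and a nonempty set $W\subseteq V(J)$, one can compute in time $O_k(|J|\log|J|)$ a set $Z\supseteq W$ and a partition of $V(J)\setminus Z$ into \emph{narrow} and \emph{wide} cells such that:
\begin{enumerate}
\item[(a)] every cell $D$ has $N(D)\subseteq Z$, and $|Z|+\sum_D(1+|N(D)|)=O_k(|W|)$;
\item[(b)] every narrow cell has $|N(D)|\le2k$;
\item[(c)] if $D$ is wide and $|S|\le k$, then at most one component of $J-S$ meets both $N[D]$ and $W\cup\bigcup_{D'}N[D']$, where $D'$ ranges over the other wide cells.
\end{enumerate}
\end{lemma}

For a cell $D$, let $J_D$ be the graph on $N[D]$ formed by the edges with an end in $D$. These graphs have total size $O(|J|)$. The second ingredient is a variant of the mimicking networks of~\cite{SY22}, in which one may also prescribe which vertices of $W$ lie in the separator.

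\begin{lemma}[Preserving a profile]\label{lem:sparsify}
Given $J$ and a nonempty set $W\subseteq V(J)$, one can compute in time $O_k(|J|\log|J|)$ a graph of size $O_k(|W|)$ with the same profile on $W$.
\end{lemma}

\begin{lemma}[Profiles of all vertices]\label{lem:all}
Given $J$ and a set $Y$ of at most $2k$ vertices, one can compute the profiles of $J$ on $Y\cup\{v\}$, for all $v\notin Y$, in total time $O_k(|J|\log^2|J|)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
Let $F$ be a set of edges inside $W$, and let $X\subseteq T$ with $|X|\le1$. For a non-terminal $v$, let $\kappa_X^F(v)$ be the least order of a separation of $J+F$ with $v\in R$, $R\cap T=\emptyset$, and $X\subseteq S$. The choice $S=T$ shows that it is at most $k$. By Lemma~\ref{lem:known}(a), $t$ is essential for $v$ in $J+F$ exactly when $\kappa^F_{\{t\}}(v)=\kappa^F_\emptyset(v)$.

Apply Lemma~\ref{lem:cells}, and give each vertex $v$ of a cell $D$ a \emph{signature}.
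\begin{itemize}
\item If $D$ is narrow, the signature is the profile of $J_D$ on $N(D)\cup\{v\}$, with the name of $v$ forgotten.
\item If $D$ is wide, the signature is the vector $(\lambda_X(v))_X$. Here $\lambda_X(v)$ is the least order of a separation of $J$ with $v\in R$, $R\cap W=\emptyset$, and $X\subseteq S$, or $\infty$ if this exceeds $k$.
\end{itemize}
Each cell has $O_k(1)$ possible signatures. Lemma~\ref{lem:all} computes them. For a narrow cell, apply it to $J_D$ with $Y=N(D)$. For all wide cells at once, add to $J$ a vertex $z$ adjacent to $W$, take $Y=T\cup\{z\}$, and use the traces with $z\in L$.

We claim that vertices $u,v$ with the same cell $D$ and the same signature satisfy $\kappa^F_X(u)=\kappa^F_X(v)$ for all $F$ and $X$. Let $(L,S,R)$ attain $\kappa^F_X(v)$. By symmetry, it suffices to show $\kappa^F_X(u)\le|S|$.

Suppose $D$ is narrow, and restrict the separation to $J_D$. Since the signatures agree, $J_D$ has a separation with $u$ on the right, the same trace on $N(D)$, and no larger order. Substituting it for the restriction proves the claim.

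Suppose $D$ is wide, and let $K\subseteq R$ be the component of $v$ in $J-S$. If $K$ misses $W$, then $\lambda_X(u)=\lambda_X(v)\le|S|$. A separation attaining $\lambda_X(u)$ survives the addition of $F$, so we are done. Otherwise $K$ is the only component of $J-S$ that meets both $N[D]$ and $W$. Put $S'=S\setminus\{u\}$, and let $K'$ be the component of $u$ in $J-S'$. It is the union of $\{u\}$ and some components of $J-S$ that meet $N[u]\subseteq N[D]$. Hence $K'\cap W\subseteq K\subseteq R$. The separation $(L\setminus K',S',R\cup K')$ of $J$ therefore has the same trace on $W$ as $(L,S,R)$, and it has $u$ on the right. This proves the claim.

In each cell, choose one representative of each signature that occurs, and move onto it the weight of all vertices of the cell with that signature. By the claim, no census changes. Let $W^+$ consist of $Z$ and the representatives, so $|W^+|=O_k(|W|)$. Apply Lemma~\ref{lem:sparsify} to $W^+$, and give weight zero to all vertices outside $W^+$. For $v\in W^+\setminus T$, each $\kappa^F_X(v)$ is determined by $F$ and the profile on $W^+$. So the result is $W$-equivalent to $J$.
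\end{proof}

We now prove the three ingredients. We use the following consequence of Korhonen's algorithm for $(k+1)$-lean tree decompositions. An \emph{adhesion} is the intersection of the bags at the two ends of a tree edge.

\begin{lemma}[Korhonen~\cite{Kor25}]\label{lem:lean}
In time $(k+1)^{O(k^2)}|J|$ one can compute a tree decomposition of $J$ whose adhesions have size at most $k$, and in which no set of at most $k$ vertices separates two $(k+1)$-element subsets of the same bag.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
\emph{Marking the tree.} Root the decomposition of Lemma~\ref{lem:lean}. For each vertex of $W$, mark a node whose bag contains it, and close the marked set under least common ancestors. At most $2|W|$ nodes are marked, and each component of unmarked nodes is adjacent to one or two marked nodes. A component of the first kind \emph{hangs} from its marked node. Call a tree edge a \emph{link} if it has a marked end and does not lead into a hanging component. There are $O(|W|)$ links. Let $Z_0$ be the union of $W$ and the adhesions of all links.

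For a component between two marked nodes, the vertices that lie in its bags but not in the adhesions of its two links form a narrow cell.

Now fix a marked node with bag $B$. Let $U$ be the union of $B$ and the bags that hang from the node, and put $A=B\cap Z_0$. A vertex of $A$ lies in the adhesion of a link at this node or in no other marked bag. So the sets $A$ have total size $O(k|W|)$. A vertex of $U\setminus A$ occurs only in $B$ and the bags hanging from it. Consequently $N(U\setminus A)\subseteq A$, and $U\setminus A$ is disjoint from $W$ and from the sets $U$ of the other marked nodes. It remains to divide $U\setminus A$.

\emph{Dividing $U\setminus A$.} Each component of $J[U\setminus B]$ has at most $k$ neighbors, all in $B$. Merge the components with equal neighborhoods into \emph{groups}. Let $Q$ be the simple graph obtained from $J[U]$ by deleting the edges inside $A$ and shrinking each group to one node. Put $d=3k+4^k$, and call a node of $Q$ \emph{light} if its degree is at most $d$. Let $M$ be the set of nodes joined to $A$ by a path of at most $d$ nodes, all light. Let $M^+$ be the closed neighborhood of $M$ in $Q$. Then $|M^+|\le(d+1)d^d|A|$.

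Each group in $M^+$ becomes a narrow cell. The set $Z$ consists of $Z_0$ together with, for every marked node, the vertices of $B$ in $M^+$ and the neighbors of the groups in $M^+$. What is left of $U$ becomes one wide cell $D$. Empty cells are discarded. Properties (a) and (b) follow from the construction. Each edge of $J$ is used in at most one graph $Q$, and groups are found by sorting, which gives the running time. Since $D$ avoids both $A$ and $M^+$, no vertex of $N[D]$ belongs to a node of $M$.

\emph{Property (c).} Let $|S|\le k$. By Lemma~\ref{lem:lean}, at most one component of $J-S$ has more than $k$ vertices of $B$. Let $K$ be a component with $|K\cap B|\le k$. We count the nodes of $Q$ that meet $K\cup S$. At most $2k$ are vertices of $B$, and at most $k$ are groups that meet $S$. Any other such group has a whole component inside $K$, so its neighborhood is a subset of $(K\cup S)\cap B$. There are at most $4^k$ of these groups. Thus at most $d$ nodes meet $K\cup S$.

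All neighbors of a vertex of $K$ lie in $K\cup S$, so the vertices of $K\cap B$ are light. Groups are always light. Hence at most $d$ nodes meet $K$, and all of them are light.

Suppose that $K$ contains a vertex $u\in N[D]$ and also meets $W$ or $N[D']$ for another wide cell $D'$. Then $K$ is not contained in $U\setminus A$, so it contains a path from $u$ to $A$. Up to its first vertex in $A$, this path stays in $U$. Its image in $Q$ shows that the node of $u$ belongs to $M$, a contradiction. This proves (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparsify}]
Apply Lemma~\ref{lem:cells}. Replace each wide cell $D$ by $k+1$ new vertices, its \emph{hubs}, each adjacent to exactly $N(D)$. Call the result $J'$. We show that the profile on $W$ is unchanged.

In a separation of $J'$ of order at most $k$, some hub of each wide cell lies outside the separator. Placing the cell on the side of this hub gives a separation of $J$ with the same trace and no larger order.

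Conversely, let $(L,S,R)$ be a separation of $J$ of order at most $k$. It suffices to show that $J'-S$ has no path from $L\cap W$ to $R\cap W$. Form a bipartite graph that joins a wide cell $D$ to the components of $J-S$ meeting $N[D]$. A path from $L\cap W$ to $R\cap W$ would give a simple path $K_0,D_1,K_1,\dots$ in this graph between two distinct components that meet $W$. Both $K_0$ and $K_1$ meet $N[D_1]$. Moreover $K_0$ meets $W$, and $K_1$ meets $W$ or the closed neighborhood of the next cell. This contradicts property (c).

Next consider a narrow cell $D$. For each of the at most $3^{2k}$ traces on $N(D)$, use augmenting paths to find a minimum separation of $J_D$ with this trace, if one of order at most $k$ exists. Let $Y$ be the union of $N(D)$ and the separators found, so $|Y|=O_k(1)$. Replace $J_D$ by the graph on $Y$ in which two vertices are adjacent if $J_D$ joins them by a path with no inner vertex in $Y$. After any subset of $Y$ is deleted, the two graphs connect the same pairs of the remaining vertices of $Y$. Hence they have the same profile on $N(D)$, and the replacement preserves the profile on $W$. It takes $O_k(|J_D|)$ time. By property (a), the final graph has size $O_k(|W|)$.
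\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:all}]
Recurse on a set $U$ of query vertices, starting with $V(J)\setminus Y$. At each call, apply Lemma~\ref{lem:sparsify} to $Y\cup U$. If $|U|=1$, compute the profile by brute force. Otherwise pass the new graph to two calls, one for each half of $U$. The profile on a set determines the profile on its subsets, so the answers are correct. Each call below the root receives a graph of size $O_k(|U|)$. Thus each of the $O(\log|J|)$ levels takes $O_k(|J|\log|J|)$ time.
\end{proof}

\section{Generalized Algorithm for Weighted Graphs}

All our lemmas allow weights, except that a terminal matching may fail to exist. In that case we use the rounding step of~\cite{HJKM26}. For $X\subseteq T$, let $\mathrm{PT}(X)$ be the set of in-neighbors of $X$.

\begin{lemma}[{\cite[Lemmas 4.6, 4.7 and 5.7]{HJKM26}}]\label{lem:deficient}
Let $X\subseteq T$ be inclusion-minimal with $|\mathrm{PT}(X)|<|X|$. Then $\mathrm{PT}(X)$ can be matched into $X$. For a non-terminal $v\notin\mathrm{PT}(X)$, no terminal of $X$ is essential, and every essential terminal remains essential when $X\cup\mathrm{PT}(X)$ is deleted.
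\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Sparsify as before, and run \textsc{FastPartition} with one change. If there is no terminal matching after the terminals of capacity zero are deleted, find a set $X$ as in Lemma~\ref{lem:deficient}. Add each vertex of $\mathrm{PT}(X)$ to the part of its matched terminal, delete $X\cup\mathrm{PT}(X)$, and restart the outer loop. By the lemma, a witness restricts to a witness of the remaining instance.

To find $X$, start from $T$ and drop terminals as long as the set still cannot be matched to distinct in-neighbors. Only $k$ in-neighbors of each terminal matter, so the step takes $O(m)+k^{O(1)}$ time. It occurs at most $k$ times, and the bound on the number of phases is unchanged.

Contractions never make a capacity negative. The new step adds at most one vertex to a part whose remaining capacity is at least one, and then closes that part. Hence a part exceeds its capacity by at most $w_{\max}-1$. Connectivity follows as in Theorem~\ref{thm:main}.
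\end{proof}

\section{Improved Algorithm for Directed Graphs}

For directed graphs we replace the tester. We use a theorem of van den Brand et al.~\cite{BCK24}. Consider a network with $m$ edges and polynomially bounded integer capacities and demands, undergoing edge deletions. Their deterministic algorithm reports after each deletion whether the demands can still be routed, in total time $m^{1+o(1)}$.

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
\emph{The first bound.} Run \textsc{FastPartition} with the following tester. To advance over $p\in P_t$, delete all edges leaving $p$ except one edge to $t$ or to an earlier vertex of $P_t$. By Lemma~\ref{lem:forced}, it suffices to test the resulting graph with the initial capacities. This graph only loses edges.

A terminal $t$ is essential for $v$ exactly when deleting $t$ lowers the maximum size of a fan from $v$. The existence of a fan of size $j$ is a flow problem in the vertex-split network. We run the algorithm of~\cite{BCK24} for every non-terminal $v$, every $j\le k$, and each of the $k+1$ graphs obtained by deleting at most one terminal. This maintains all sets $\Ess(v)$ in total time $k^2nm^{1+o(1)}$ per tester. A \textsc{Test} is then one bipartite flow problem with $O(nk)$ edges, solved in time $(nk)^{1+o(1)}$.

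There are $O(k^3\log n)$ schedules, $O(k^4\log n)$ testers, and at most $kn$ tests. The total time is $k^{O(1)}nm^{1+o(1)}$.

\emph{The second bound.} Put $n'=n-k$, so $m\ge kn'$. We apply Lemma~\ref{lem:match} directly, without schedules, and store a maximum fan from every non-terminal. Computing the initial fans takes $O(kn'm)$ time.

When $p$ is contracted into $t$, shorten the path through $p$, if any, so that it ends at $t$. If two paths now end at $t$, drop one. Contraction does not increase the maximum size of a fan, so one search for an augmenting path restores a maximum fan. The same holds when a terminal of capacity zero is deleted. By Lemma~\ref{lem:known}(a), all essential sets after either operation can be found in time $O(n'm)$. Feasibility can then be tested by augmenting paths in time $O(n'\cdot kn')\le O(n'm)$.

There are at most $k$ deletions of terminals and $n'$ contractions. For each contraction, we find a terminal matching in time $O(km)$ and try its $k$ edges. The total time is $O(kn'^2m)$.
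\end{proof}

\begin{thebibliography}{HJKM26}
\small

\bibitem[BCK+24]{BCK24}
J.~van den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, S.~Meierhans, M.~Probst Gutenberg, and S.~Sachdeva. Almost-linear time algorithms for decremental graphs: min-cost flow from duality. \emph{FOCS}, 2024. arXiv:2407.10830.

\bibitem[CCI18]{CCI18}
L.~S. Chandran, Y.~K. Cheung, and D.~Issac. Spanning tree congestion and computation of generalized \GL{} partition. \emph{ICALP}, 2018.

\bibitem[CDK+21]{CDK21}
P.~Chalermsook, S.~Das, Y.~Kook, B.~Laekhanukit, Y.~P. Liu, R.~Peng, M.~Sellke, and D.~Vaz. Vertex sparsification for edge connectivity. \emph{SODA}, 2021.

\bibitem[CFI+23]{CFI23}
K.~Casel, T.~Friedrich, D.~Issac, A.~Niklanovits, and Z.~Zeif. Efficient constructions for the \GL{} theorem on almost chordal graphs. \emph{WG}, 2023.

\bibitem[CKL+07]{CKL07}
J.~Chen, R.~D. Kleinberg, L.~Lov\'asz, R.~Rajaraman, R.~Sundaram, and A.~Vetta. (Almost) tight bounds and existence theorems for single-commodity confluent flows. \emph{J. ACM} 54, 2007.

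\bibitem[Epp94]{Epp94}
D.~Eppstein. Offline algorithms for dynamic minimum spanning tree problems. \emph{J. Algorithms} 17, 1994.

\bibitem[FS97]{FS97}
Y.~Freund and R.~E. Schapire. A decision-theoretic generalization of on-line learning and an application to boosting. \emph{J. Comput. Syst. Sci.} 55, 1997.

\bibitem[Gy\H{o}76]{Gyo76}
E.~Gy\H{o}ri. On division of graphs to connected subgraphs. \emph{Proc. Fifth Hungarian Colloquium on Combinatorics}, Keszthely, 1976.

\bibitem[HJKM26]{HJKM26}
M.~T. Hajiaghayi, M.~JafariRaviz, A.~Kaviani, and S.~Mohammadkhani. Breaking the exponential barrier: the first polynomial-time algorithm for the \GL{} theorem. arXiv:2608.30945, 2026.

\bibitem[Hoy19]{Hoy19}
A.~Hoyer. \emph{On the Independent Spanning Tree Conjectures and Related Problems}. PhD thesis, Georgia Institute of Technology, 2019.

\bibitem[JJST22]{JJST22}
A.~Jambulapati, Y.~Jin, A.~Sidford, and K.~Tian. Regularized box-simplex games and dynamic decremental bipartite matching. \emph{ICALP}, 2022.

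\bibitem[Kor25]{Kor25}
T.~Korhonen. Linear-time algorithms for $k$-edge-connected components, $k$-lean tree decompositions, and more. \emph{STOC}, 2025. arXiv:2411.02658.

\bibitem[Lov77]{Lov77}
L.~Lov\'asz. A homology theory for spanning trees of a graph. \emph{Acta Math. Acad. Sci. Hungar.} 30, 1977.

\bibitem[NI92]{NI92}
H.~Nagamochi and T.~Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. \emph{Algorithmica} 7, 1992.

\bibitem[PSS19]{PSS19}
R.~Peng, B.~Sandlund, and D.~D. Sleator. Optimal offline dynamic 2,3-edge/vertex connectivity. \emph{WADS}, 2019.

\bibitem[Sch16]{Sch16}
J.~M. Schmidt. Mondshein sequences (a.k.a.\ (2,1)-orders). \emph{SIAM J. Comput.} 45, 2016.

\bibitem[ST83]{ST83}
D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. Syst. Sci.} 26, 1983.

\bibitem[STN90]{STN90}
H.~Suzuki, N.~Takahashi, and T.~Nishizeki. A linear algorithm for bipartition of biconnected graphs. \emph{Inform. Process. Lett.} 33, 1990.

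\bibitem[SY22]{SY22}
T.~Saranurak and S.~Yingchareonthawornchai. Deterministic small vertex connectivity in almost linear time. \emph{FOCS}, 2022. arXiv:2210.13739.

\end{thebibliography}
\end{document}
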